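\documentclass[12pt]{article}
\usepackage[total={7in,9.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{im}

\title{An equivariant $g$-theorem\\ for centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

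\begin{document}
\maketitle

\begin{abstract}
We prove an equivariant form of the algebraic $g$-theorem for simplicial spheres with a free involution. In characteristics zero and two, the face ring of every such sphere has an invariant linear system of parameters for which multiplication by the sum of the variables is injective up to half the socle degree. More precisely, injectivity in degree $i$ can be achieved whenever the prescribed representation type of the parameters contains $i$ copies of the regular representation. In characteristic two this criterion is exact. In characteristic zero we construct spheres showing that, in the middle degree, the number of copies has to grow linearly with the dimension. As an application we bound all the $g$-numbers of a centrally symmetric sphere from below. In particular, such a sphere of dimension $2m-1$ has $g_m \ge \binom{m}{\lfloor m/2\rfloor}$.
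\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The algebraic $g$-theorem \cite{Adi18,PP20,APP21,KX23} says that a generic Artinian reduction of the face ring of a simplicial sphere has a Lefschetz element. For the boundary of a polytope, the reduction and the Lefschetz element can be read off from the coordinates of the vertices, so they inherit every linear symmetry of the polytope. Stanley \cite{Sta87} used this to prove his lower bound theorem for centrally symmetric polytopes. For other spheres the known proofs use independent generic coordinates, and the symmetry is lost. Whether it can be kept is the \emph{equivariant Lefschetz problem}. For a free involution, the problem was solved in degree two by Cruickshank, Jackson and Tanigawa \cite{CJT}, following conjectures of Klee, Nevo, Novik and Zheng \cite{KNNZ}. We are not aware of a solution in any higher degree. In this paper we show that the symmetry can be kept in every degree of the $g$-vector, provided that the representation carried by the parameters is chosen correctly.

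\medskip
\noindent\textbf{Brief setup.}
Let $\Delta$ be a homology $(d-1)$-sphere with a free involution $\sigma$, and let $G=\langle\sigma\rangle$. A linear system of parameters is a $d$-dimensional space $\Theta$ of linear forms such that $A=\kk[\Delta]/(\Theta)$ is finite-dimensional. If $\sigma(\Theta)=\Theta$, then $\Theta$ is a representation of $G$, and $G$ acts on $A$. The \emph{regular rank} of a representation is the largest number of copies of the regular representation that it contains. In characteristic zero this is the smaller of the dimensions of the two eigenspaces of $\sigma$. We write $\ell_0$ for the sum of the variables. Full definitions are in Section~\ref{sec:setup}.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
Let $\kk$ be an infinite field of characteristic zero or two, and let $\rho$ be a $d$-dimensional representation of $G$ of regular rank $r$. Then $\kk[\Delta]$ has a $\sigma$-stable linear system of parameters isomorphic to $\rho$ such that $\ell_0\colon A_{i-1}\to A_i$ is injective for all $i\le r$. In characteristic two, the range $i\le r$ is best possible for every $\rho$.
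\end{theoremIntro}

The choice $r=\lfloor d/2\rfloor$ gives the equivariant $g$-theorem of the title, Corollary~\ref{cor:g}. The case of characteristic two has the following numerical consequence.

\begin{theoremIntro}[Corollary~\ref{cor:bound}]
For $1\le i\le d/2$, the number $g_i(\Delta)$ is at least the coefficient of $t^i$ in $(1+t^2)^i(1+t)^{d+1-2i}$.
\end{theoremIntro}

For fixed $i$ and large $d$, this is asymptotic to Stanley's sharp bound $\binom di-\binom d{i-1}$ for polytopes. In the middle degree it is exponential in $d$, but only about the square root of Stanley's bound. We do not prove the sharp bound for spheres.

\medskip
\noindent\textbf{Counterexamples.}
Stanley's parameters have regular rank zero, and in degree two the result of \cite{CJT} needs no condition on the regular rank. One might therefore hope that the condition disappears in characteristic zero. It does not.

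\begin{theoremIntro}[Theorem~\ref{thm:counter}]
Let $d=2m\ge 12r+20$. There is a PL $(d-1)$-sphere with a free involution such that, in characteristic zero, no $\sigma$-stable linear system of parameters of regular rank at most $r$ admits a linear form that is injective from $A_{m-1}$ to $A_m$.
\end{theoremIntro}

\noindent\textbf{Overview and results.}
Section~\ref{sec:setup} contains the notation, and Section~\ref{sec:known} reviews Stanley's argument and the known cases. We state the criterion and derive its corollaries in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the examples that limit its range. The criterion is proved in Section~\ref{sec:proof}. We use the Parseval--Rayleigh identity, which for symmetric parameters no longer distinguishes a vertex from its antipode. However, each copy of the regular representation still records the \emph{relative} sign of two vertices, and by placing $i$ copies along a path we recover a whole face. Section~\ref{sec:refine} treats the remaining middle map for odd $d$ and ends with two questions.

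\section{Setup}\label{sec:setup}

\subsection{Setup for face rings}

A \emph{homology $(d-1)$-sphere} is a pure $(d-1)$-dimensional simplicial complex in which the link of every face $F$, including the empty face, has the $\FF_2$-homology of a sphere of dimension $d-1-|F|$. Every triangulation of a sphere is an example. By the universal coefficient theorem, the same condition then holds over every field of characteristic zero or two.

Let $\Delta$ be a simplicial complex with vertex set $V$. For $F\subseteq V$ put $x_F=\prod_{v\in F}x_v$. The \emph{face ring} of $\Delta$ is
\[
\kk[\Delta]=\kk[x_v : v\in V]/(x_F : F\notin\Delta).
\]
For a homology $(d-1)$-sphere, a \emph{linear system of parameters} (l.s.o.p.) is a $d$-dimensional subspace $\Theta\subseteq\kk[\Delta]_1$ such that $A:=\kk[\Delta]/(\Theta)$ is finite-dimensional. We use the following standard facts, for $\kk$ of characteristic zero or two \cite[Chapter~II and Lemma~III.2.4]{Sta96}.
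\begin{enumerate}[label=(F\arabic*)]
\item Linear forms $\theta_1,\dots,\theta_d$ span an l.s.o.p.\ if and only if, for every facet $F$, the $d\times d$ matrix of their coefficients at the vertices of $F$ is invertible.
\item The monomials $x_F$ with $F\in\Delta$ span $A$.
\item A basis of $\Theta$ is a regular sequence, and $\dim A_i=h_i(\Delta)$.
\item The space $A_d$ is one-dimensional, and multiplication $A_i\times A_{d-i}\to A_d$ is a perfect pairing.
\end{enumerate}
As usual, $g_i=h_i-h_{i-1}$. For a linear form $\ell$, we call the pair $(\Theta,\ell)$ \emph{Lefschetz in degree $i$} if $\ell\colon A_{i-1}\to A_i$ is injective.

\begin{lemma}\label{lem:dual}
The pair $(\Theta,\ell)$ is Lefschetz in degree $i$ if and only if $\kk[\Delta]/(\Theta,\ell)$ vanishes in degree $d+1-i$.
\end{lemma}

\begin{proof}
By (F4), the transpose of $\ell\colon A_{i-1}\to A_i$ is $\ell\colon A_{d-i}\to A_{d+1-i}$.
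\end{proof}

\subsection{Central symmetry}

A complex is \emph{centrally symmetric} (cs) if it carries a simplicial involution $\sigma$ that maps no nonempty face to itself. We write $-v$ for $\sigma(v)$. No face contains both $v$ and $-v$. The group $G=\langle\sigma\rangle$ acts on $\kk[\Delta]$ by $\sigma(x_v)=x_{-v}$. It fixes $\ell_0=\sum_{v\in V}x_v$, and it fixes no nonzero monomial of positive degree. A subspace $\Theta$ is \emph{$\sigma$-stable} if $\sigma(\Theta)=\Theta$.

\begin{definition}[Regular rank]
The \emph{regular rank} of a representation $\rho$ of $G$ is the largest $r$ such that $(\kk G)^{\oplus r}$ is a direct summand of $\rho$.
\end{definition}

In characteristic zero, write $\rho=p\chi_0+q\chi_1$, where $\chi_0$ is the trivial character and $\chi_1$ is the sign character. Then the regular rank is $\min(p,q)$. In characteristic two, it is the rank of $1+\sigma$. In both cases, a $d$-dimensional representation of regular rank $r$ is the sum of $r$ regular representations and $d-2r$ copies of a single one-dimensional representation.

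\section{Stanley's argument}\label{sec:known}

Suppose that $\kk$ has characteristic zero and that $\Theta\cong p\chi_0+q\chi_1$ is a $\sigma$-stable l.s.o.p. The graded trace of $\sigma$ on $\kk[\Delta]$ is $1$, so by (F3) its graded trace on $A$ is
\begin{equation}\label{eq:trace}
(1-t)^p(1+t)^q .
\end{equation}
If $(\Theta,\ell_0)$ is Lefschetz in degree $i$, then $A_i/\ell_0A_{i-1}$ is a representation of dimension $g_i$, on which the trace of $\sigma$ is the coefficient of $t^i$ in $(1-t)^{p+1}(1+t)^q$. For $p=0$ this gives
\begin{equation}\label{eq:stanley}
g_i\ \ge\ \binom di-\binom d{i-1}.
\end{equation}
This argument is due to Stanley \cite{Sta87}. To apply it to a sphere, one needs a Lefschetz pair that respects the symmetry. The lack of such pairs is also noted by Sawaske \cite[Section~5]{Saw17}, in his study of manifolds with free cyclic actions.

\subsection{Known cases}

The following results are the closest to ours.
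\begin{itemize}
\item If $\Delta$ is the boundary of a simplicial polytope $P$ with $P=-P$, then the coordinates of the vertices give an l.s.o.p.\ of type $d\chi_1$ that is Lefschetz with $\ell_0$ in all degrees $i\le d/2$ \cite{Sta87}.
\item For $d\ge4$, the graph of a cs $(d-1)$-pseudomanifold has an infinitesimally rigid realisation in $\RR^d$ with any prescribed point group of order two \cite{CJT}. By Lee's correspondence between rigidity and face rings \cite{Lee96}, for spheres this is the Lefschetz property in degree two. It gives \eqref{eq:stanley} for $i=2$, as conjectured in \cite{KNNZ}. The case of equality was settled in \cite{SW26}.
\item If the symmetry is ignored, then a generic pair is Lefschetz in all degrees $i\le (d+1)/2$ \cite{Adi18,PP20,APP21,KX23}. This gives $g_i\ge0$.
\end{itemize}

\section{Criterion for an equivariant Lefschetz pair}\label{sec:main}

We now state the main result. Part (a) is proved in Section~\ref{sec:proof}, and part (b) in Example~\ref{ex:cross}.

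\begin{theorem}[Criterion for a Lefschetz pair]\label{thm:main}
Let $\kk$ be an infinite field of characteristic zero or two, and let $\rho$ be a $d$-dimensional representation of $G$ over $\kk$ of regular rank $r$.
\begin{enumerate}[label=(\alph*)]
\item Every cs homology $(d-1)$-sphere has a $\sigma$-stable l.s.o.p.\ $\Theta\cong\rho$ such that $(\Theta,\ell_0)$ is Lefschetz in all degrees $1\le i\le r$.
\item If $\kk$ has characteristic two and $r<i\le d/2$, then the boundary of the $d$-dimensional cross-polytope has no $\sigma$-stable l.s.o.p.\ $\Theta\cong\rho$ and $\sigma$-fixed linear form $\ell$ such that $(\Theta,\ell)$ is Lefschetz in degree $i$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Equivariant $g$-theorem]\label{cor:g}
Over such a field, every cs homology $(d-1)$-sphere has a $\sigma$-stable l.s.o.p.\ for which
\[
A_0\xrightarrow{\ \ell_0\ }A_1\xrightarrow{\ \ell_0\ }\cdots\xrightarrow{\ \ell_0\ }A_{\lfloor d/2\rfloor}
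\]
is a chain of injective maps of representations of $G$. If $d$ is even, then multiplication by $\ell_0$ has maximal rank in every degree.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(a) with $r=\lfloor d/2\rfloor$. For even $d$, the remaining maps are transposes of the displayed ones, by (F4).
\end{proof}

In characteristic two, the trace in Stanley's argument can be replaced by Tate cohomology, as in Smith theory. This avoids the cancellation in \eqref{eq:trace}.

\begin{corollary}[Lower bound]\label{cor:bound}
Let $\Delta$ be a cs homology $(d-1)$-sphere and let $1\le i\le d/2$. Then
\[
g_i(\Delta)\ \ge\ \sum_{a\ge0}\binom ia\binom{d+1-2i}{i-2a}.
\]
In particular $g_i(\Delta)\ge\binom{d+1-2i}{i}$, and $g_m(\Delta)\ge\binom m{\lfloor m/2\rfloor}$ when $d=2m$.
\end{corollary}

\begin{proof}
Let $\kk$ be infinite of characteristic two, and let $\Theta$ be given by Theorem~\ref{thm:main}(a) with $r=i$. Since $\ell_0$ is nonzero in $A$, the space $L=\Theta+\kk\ell_0$ has dimension $d+1$. It has a basis that $\sigma$ permutes, with $i$ swapped pairs and $d+1-2i$ fixed vectors.

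Write $R=\kk[\Delta]$ and $C=A_i/\ell_0A_{i-1}$. By (F3), the Koszul complex of $L$ on $R$ has the same homology as the two-term complex given by multiplication by $\ell_0$ on $A$. Since the pair is Lefschetz in degree $i$, we obtain an exact sequence of $\kk G$-modules
\[
0\to\textstyle\bigwedge^iL\to\bigwedge^{i-1}L\otimes R_1\to\cdots\to L\otimes R_{i-1}\to R_i\to C\to0 .
\]
For a $\kk G$-module $M$, put $\widehat H(M)=\ker(1+\sigma)/\im(1+\sigma)$. This is the homology of a differential, so a short exact sequence of modules gives a periodic long exact sequence for $\widehat H$. If $\sigma$ permutes a basis of $M$, then $\dim\widehat H(M)$ is the number of fixed basis vectors.

For $k\ge1$, the involution permutes the monomial basis of $R_k$ without fixed points. Hence $\widehat H$ vanishes on every term of the sequence other than $\bigwedge^iL$ and $C$. Breaking the sequence into short exact sequences gives $\widehat H(C)\cong\widehat H(\bigwedge^iL)$. The dimension of the latter is the number of $\sigma$-stable $i$-subsets of the basis of $L$, which is the sum in the statement. Finally, $g_i=\dim C\ge\dim\widehat H(C)$.
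\end{proof}

Table~\ref{tab:status} summarises the results on Lefschetz pairs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
Characteristic & Degree $i$ and regular rank $r$ & For all cs spheres & Reference\\
\midrule
$0$ & $i=2$, $d\ge4$, $\rho$ nontrivial & holds & \cite{CJT}\\
$0$ or $2$ & $i\le r$ & holds & Theorem~\ref{thm:main}(a)\\
$2$ & $r<i\le d/2$ & fails & Theorem~\ref{thm:main}(b)\\
$0$ & $i=d/2$, $r\le(d-20)/12$ & fails & Theorem~\ref{thm:counter}\\
\bottomrule
\end{tabular}
\caption{Existence of a $\sigma$-stable l.s.o.p.\ $\Theta\cong\rho$ with $(\Theta,\ell_0)$ Lefschetz in degree $i$.}
\label{tab:status}
\end{table}

\section{Examples and counterexamples}\label{sec:examples}

In Example~\ref{ex:cross} and Theorem~\ref{thm:counter}, we divide out a whole eigenspace of linear forms and show that too few forms remain. Clarke \cite[Theorem~4.2]{Cla26} uses a count of this kind, on the base locus of an eigenspace, to obstruct invariant parameters for Ehrhart rings. Our quotients are Artinian, so we count in a single degree instead. Their duals are the stresses on unions of cross-polytopes considered by Novik and Zheng \cite{NZ21}.

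\begin{example}[Cross-polytope in characteristic two]\label{ex:cross}
Let $\Delta$ be the boundary of the cross-polytope with vertices $\pm1,\dots,\pm d$, and let $\kk$ have characteristic two. The $\sigma$-fixed linear forms are spanned by the $x_v+x_{-v}$, and the quotient of $\kk[\Delta]$ by all of them is
\[
B=\kk[y_1,\dots,y_d]/(y_1^2,\dots,y_d^2).
\]
Let $\Theta$ have regular rank $r$ and let $\ell$ be $\sigma$-fixed. The fixed vectors have codimension $r$ in $\Theta$, so the image of $\Theta+\kk\ell$ in $B_1$ has dimension $r$. The defining ideal of $B$ is generated by the squares of all linear forms, so it is unchanged by linear changes of variables. Hence $B/(\Theta,\ell)$ is an algebra of the same shape in $d-r$ variables, and is nonzero in all degrees up to $d-r$. If $i>r$, then $d+1-i\le d-r$. Lemma~\ref{lem:dual} now gives Theorem~\ref{thm:main}(b).
\end{example}

\begin{example}[Bricard's octahedron]
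Let $\kk=\RR$, $d=3$ and $\rho=\chi_0+2\chi_1$, so that $r=1$. By \eqref{eq:trace}, the traces of $\sigma$ on $A_1$ and $A_2$ are $1$ and $-1$. These spaces have the same dimension, so $(\Theta,\ell_0)$ is not Lefschetz in degree two. This is the well-known flexibility of spheres with a half-turn symmetry, see \cite{CJT}.
\end{example}

The rest of this section is devoted to the following counterexample.

\begin{theorem}[Small regular rank]\label{thm:counter}
Let $r\ge0$ and $d=2m\ge12r+20$. There is a cs PL $(d-1)$-sphere $\Delta$ with the following property. If $\kk$ has characteristic zero, $\Theta$ is a $\sigma$-stable l.s.o.p.\ of regular rank at most $r$, and $\ell$ is any linear form, then $(\Theta,\ell)$ is not Lefschetz in degree $m$.
\end{theorem}

Besides basic PL topology \cite{RS72}, the construction uses three known theorems.
\begin{enumerate}[label=(T\arabic*)]
\item For every $D\ge2$ and all large $n$, there is a cs PL $D$-sphere with $2n$ vertices in which every set of at most $\lceil D/2\rceil$ vertices containing no antipodal pair is a face \cite{NZ20}.
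\item If $D\ge2k+2$, then any two PL embeddings of a compact $k$-dimensional polyhedron in $S^D$ differ by a PL homeomorphism of $S^D$ \cite{Gug53,BK64}.
\item If a finite simplicial complex embeds piecewise linearly in a PL manifold, then it is a subcomplex of a PL triangulation of that manifold \cite[Theorem~2]{AP24}.
\end{enumerate}

The first lemma turns an embedding with no symmetry into a symmetric one.

\begin{lemma}[Doubling]\label{lem:double}
Let $Y$ be a cs complex of dimension $2N$ that embeds piecewise linearly in $S^{4N-1}$, not necessarily equivariantly. Let $K$ be a complex of dimension $e-1$ with $e\ge2$, and put $d=4N+2e$. Then there is a cs PL $(d-1)$-sphere that contains the join $Y*K$ and whose involution extends that of $Y$.
\end{lemma}

\begin{proof}
By general position, $K$ embeds in the interior of a simplex $T$ of dimension $2e-1$. So $Y*K$ embeds in the $(d-1)$-ball $P=S^{4N-1}*T$, and it meets $\partial P$ exactly in $Y$.

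Faces of $Y$ have at most $2N+1\le(d-2)/2$ vertices. By (T1), there is a cs PL $(d-2)$-sphere $E$ containing $Y$, with compatible involution. Since $d-2\ge 2(2N)+2$, by (T2) there is a PL homeomorphism $E\to\partial P$ that restricts to the given embedding of $Y$. Use it to attach a cone $c*E$ to $P$. The result is a PL sphere in which the simplicial complex $(Y*K)\cup(c*E)$ is embedded.

By (T3), this complex is a subcomplex of a PL $(d-1)$-sphere. In that sphere, the link of $c$ is a $(d-2)$-sphere containing $E$, so it equals $E$. Deleting $c$ leaves a PL ball $Q$ that has boundary $E$ and contains $Y*K$.

Next, stellarly subdivide the faces of $Q$ that are not in $E$ but have all their vertices in $E$, in order of decreasing dimension. None of them lies in $Y*K$, because a face of $Y*K$ with all its vertices in $E$ belongs to $Y$. So we may assume that $E$ is an induced subcomplex of $Q$.

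Finally, take a second copy of $Q$ and identify each of its boundary vertices $v$ with the vertex $-v$ of the first copy. Since $E$ is induced, the two copies meet exactly in $E$, and their union is a PL sphere. Exchanging the copies is an involution that restricts to the given one on $E$. It moves each face outside $E$ into the other copy, so it maps no nonempty face to itself.
\end{proof}

The \emph{octahedralisation} $OH$ of a complex $H$ has two vertices $\pm v$ for each vertex $v$ of $H$. Its faces are obtained from those of $H$ by giving each vertex a sign. It is a cs complex, and the construction commutes with joins and skeleta. The embedding dimension of such complexes is studied in \cite{ADOS}.

Let $H_n$ be the complex whose vertex set consists of three copies of $\ZZ/n$, and whose facets are the triples $(a,b,c)$, with one entry from each copy, such that $a+b+c=0$. Counting faces by cardinality gives the polynomial
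\begin{equation}\label{eq:fH}
1+3nt+3n^2t^2+n^2t^3 .
\end{equation}

\begin{lemma}\label{lem:embed}
The complex $OH_n$ embeds piecewise linearly in $\RR^3$.
\end{lemma}

\begin{proof}
Each facet $S$ of $H_n$ gives an octahedral $2$-sphere $OS$, and $OH_n$ is the union of these spheres. Two facets of $H_n$ share at most one vertex, so two of the spheres meet only in vertices.

Place the vertices of $OH_n$, together with one extra point $z_S$ for each facet $S$, in general position in $\RR^3$. Let $T_S$ be a small tetrahedron with $z_S$ in its interior, and let $P_S$ be the union of the six polytopes $\conv(T_S\cup\{w\})$, where $w$ is a vertex of $OS$. Every ray from $z_S$ meets $\partial P_S$ once, so $\partial P_S$ is a polyhedral $2$-sphere. For $S\ne S'$, the segments $[z_S,w]$ and $[z_{S'},w']$ are disjoint unless $w=w'$, in which case they meet only at $w$. Hence, if the tetrahedra are small enough, the six vertices of $OS$ lie on $\partial P_S$, and $P_S$ meets $P_{S'}$ only in the common vertices of $OS$ and $OS'$.

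The PL homeomorphisms of a $2$-sphere act transitively on ordered sets of six distinct points. So there are PL homeomorphisms $OS\to\partial P_S$ that take each vertex to its chosen position. Together they form the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $N=3r+4$ and $e=m-2N$, so that $e\ge2$. Let $H$ be the $2N$-skeleton of the join of $N$ copies of $H_n$, and let $c_s$ be the number of its faces of cardinality $s$. By \eqref{eq:fH}, as $n\to\infty$,
\[
c_{2N}=\bigl(3^N+o(1)\bigr)n^{2N},\qquad c_{2N+1}=\bigl(N3^{N-1}+o(1)\bigr)n^{2N}.
\]
Since $N>3(r+1)$, we can fix $n$ such that
\begin{equation}\label{eq:dense}
c_{2N+1}>(r+1)\,c_{2N}.
\end{equation}
By Lemma~\ref{lem:embed}, the complex $Y=OH$ embeds in the join of $N$ copies of $S^3$, which is $S^{4N-1}$. Let $K$ be the $(e-1)$-skeleton of a simplex with $d+2$ vertices, and let $\Delta\supseteq Y*K$ be the sphere given by Lemma~\ref{lem:double}.

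Let $\Theta$ and $\ell$ be as in the statement. Choose $\varepsilon\in\{1,-1\}$ such that the $\varepsilon$-eigenspace of $\sigma$ on $\Theta$ has dimension at most $r$. Write $y_v$ for the variables of $\kk[H]$, and let $B$ be the quotient of $\kk[H]$ by their squares, so that $\dim B_s=c_s$. There are surjections of graded algebras
\[
\kk[\Delta]\longrightarrow\kk[Y*K]=\kk[Y]\otimes\kk[K]\longrightarrow B\otimes\kk[K],
\]
where the second sends $x_v\mapsto y_v$ and $x_{-v}\mapsto\varepsilon y_v$ for each vertex $v$ of $H$. The image of a linear form has one component in $B_1$ and one in $\kk[K]_1$. The first component is zero for every form in the $(-\varepsilon)$-eigenspace. So the first components of the forms in $\Theta+\kk\ell$ span a space $U$ of dimension at most $r+1$, and the second components span a space $U'$ of dimension at most $d+1$. We obtain a surjection
\[
\kk[\Delta]/(\Theta,\ell)\longrightarrow B/(U)\otimes\kk[K]/(U').
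\]
By \eqref{eq:dense}, the first factor is nonzero in degree $2N+1$. Up to degree $e$, the ring $\kk[K]$ agrees with a polynomial ring in $d+2$ variables, so the second factor is nonzero in degree $e$. Hence $\kk[\Delta]/(\Theta,\ell)$ is nonzero in degree $2N+1+e=m+1$, and Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove part (a). We work first over a field of rational functions in characteristic two and then specialise, following the strategy of Papadakis and Petrotou \cite{PP20}.

\subsection{Preliminaries on the Parseval--Rayleigh identity}

Let $\KK$ be a field of characteristic two, and let $\Delta$ be a homology $(d-1)$-sphere with vertex set $V$. Consider linear forms
\[
\theta_j=\sum_{v\in V}a_{j,v}x_v\qquad(0\le j\le d)
\]
such that $\theta_1,\dots,\theta_d$ span an l.s.o.p.\ $\Theta$. Fix an isomorphism $\vol\colon A_d\to\KK$. For a monomial $f$, let $\sqrt f$ be the monomial whose square is $f$ if there is one, and zero otherwise. For a tuple $I=(I_j)$ of vertices, indexed by a subset of $\{0,\dots,d\}$, put
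\[
a^I=\prod_j a_{j,I_j},\qquad x_I=\prod_j x_{I_j}.
\]
The next lemma is a form of the Parseval--Rayleigh identity of Adiprasito, Papadakis and Petrotou \cite[Appendix~A]{APP25}, see also \cite{KX23,Kat25}. We include a proof because our coefficients $a_{j,v}$ will not be independent.

\begin{lemma}\label{lem:PR}
Let $1\le i\le(d+1)/2$, and let $u\in A_{i-1}$ satisfy $\theta_0u^2=0$. Then, for every set $J$ of $d+1-2i$ vertices,
\begin{equation}\label{eq:PR}
\sum_{I=(I_0,\dots,I_d)}a^I\,\vol\bigl(u\sqrt{x_Ix_J}\bigr)^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Define a $\KK$-linear functional $\Phi$ on the degree $d$ part of the polynomial ring by setting, for each monomial $f$,
\[
\Phi(f)=\sum_{I=(I_1,\dots,I_d)}a^I\,\vol\bigl(\sqrt{x_If}\bigr)^2 .
\]
We claim that $\Phi$ descends to $A_d$. If the support of $f$ is not a face, then every nonzero $\sqrt{x_If}$ also has a support that is not a face, so $\Phi(f)=0$. Now let $f$ be a monomial of degree $d-1$, and let $1\le j\le d$. Writing $I'$ for a tuple indexed by $\{1,\dots,d\}\setminus\{j\}$, we have
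\[
\Phi(\theta_jf)=\sum_{I'}a^{I'}\sum_{v,w\in V}a_{j,v}a_{j,w}\vol\bigl(\sqrt{x_vx_wx_{I'}f}\bigr)^2 .
\]
The terms with $v\ne w$ cancel in pairs. Since squaring is additive, the terms with $v=w$ add up to $\vol(\theta_j\sqrt{x_{I'}f})^2$, which is zero. This proves the claim.

Represent $u$ by a combination $\sum_f c_ff$ of monomials, so that $u^2=\sum_f c_f^2f^2$. Since $\theta_0x_Ju^2=0$ in $A$, the claim gives
\[
0=\sum_{v\in V}a_{0,v}\sum_fc_f^2\,\Phi(x_vx_Jf^2)
=\sum_{I=(I_0,\dots,I_d)}a^I\sum_fc_f^2\vol\bigl(f\sqrt{x_Ix_J}\bigr)^2 .
\]
This is \eqref{eq:PR}.
\end{proof}

\subsection{Main proof}

Now let $\Delta$ be cs, let $0\le r\le d/2$, and choose a set $V^+$ containing one vertex from each antipodal pair. Take independent indeterminates
\[
\alpha_{k,v}\quad(1\le k\le r,\ v\in V),\qquad
\beta_{j,v}\quad(j=0\text{ or }2r<j\le d,\ \ v\in V^+).
\]
For $\varepsilon\in\{1,-1\}$, define
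\begin{equation}\label{eq:forms}
\begin{aligned}
\theta_0&=\sum_{v\in V^+}\beta_{0,v}(x_v+x_{-v}),\\
\theta_{2k-1}&=\sum_{v\in V}\alpha_{k,v}x_v,\qquad \theta_{2k}=\sum_{v\in V}\alpha_{k,-v}x_v &&(1\le k\le r),\\
\theta_j&=\sum_{v\in V^+}\beta_{j,v}(x_v+\varepsilon x_{-v})&&(2r<j\le d).
\end{aligned}
\end{equation}
The involution fixes $\theta_0$, swaps $\theta_{2k-1}$ and $\theta_{2k}$, and multiplies the remaining forms by $\varepsilon$.

Let $\KK$ be the field of rational functions in these indeterminates over $\FF_2$. Over $\KK$ the sign $\varepsilon$ plays no role. A facet contains no antipodal pair, so the coefficients of $\theta_1,\dots,\theta_d$ at its vertices are $d^2$ distinct indeterminates. By (F1), these forms span an l.s.o.p.\ of $\KK[\Delta]$.

\begin{proposition}\label{prop:aniso}
Over $\KK$, let $1\le i\le r$ and $u\in A_{i-1}$. If $\theta_0u^2=0$, then $u=0$.
\end{proposition}

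\begin{proof}
By (F2) and (F4), it is enough to show that $\vol(ux_F)=0$ for every face $F$ with $d+1-i$ vertices. As $2i\le d$, we can label these vertices as
\[
F=\{v_0,v_1,\dots,v_i\}\sqcup\{w_{2i+1},\dots,w_d\}.
\]
Put $J=\{v_0,w_{2i+1},\dots,w_d\}$, which has $d+1-2i$ elements. Define a tuple $I^*$ by
\[
I^*_0=v_i,\qquad (I^*_{2k-1},I^*_{2k})=(v_{k-1},v_k)\quad(1\le k\le i),\qquad I^*_j=w_j\quad(2i<j\le d).
\]
Then $x_{I^*}x_J=x_F^2$. We will isolate the term of $I^*$ in \eqref{eq:PR}.

Split the indices into \emph{blocks}: the pairs $\{2k-1,2k\}$ for $1\le k\le r$, and a singleton for each remaining index. Different blocks involve different indeterminates. If a tuple has entries $(v,w)$ on the $k$-th pair, then that pair contributes $\alpha_{k,v}\alpha_{k,-w}$ to $a^I$. Since $F$ contains no antipodal pair, the monomial $\mu=a^{I^*}$ is squarefree of degree $d+1$.

The squarefree monomials in the indeterminates form a basis of $\KK$ over its subfield of squares. Every $a^I$ is a monomial of degree $d+1$, so its squarefree part is $\mu$ only if $a^I=\mu$. Taking the coefficient of $\mu$ in \eqref{eq:PR} therefore gives
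\begin{equation}\label{eq:coeff}
\sum_{I\,:\,a^I=\mu}\vol\bigl(u\sqrt{x_Ix_J}\bigr)^2=0 .
\end{equation}
The tuples with $a^I=\mu$ are exactly those obtained from $I^*$ by \emph{flipping} some of the blocks. Here flipping a pair replaces its entries $(v,w)$ by $(-w,-v)$, and flipping a singleton replaces its entry $v$ by $-v$. In both cases, every vertex in the block changes sign.

Let $I$ be such a tuple, and suppose that $x_Ix_J$ is a square. For each $v\in F$, exactly two factors of $x_Ix_J$ belong to $\{x_v,x_{-v}\}$, and these two factors must be equal. The factors of $x_J$ are never flipped. Hence no block containing some $w_j$ is flipped, and neither is the first pair, which contains $v_0$. For $k<i$, the $k$-th pair shares the vertex $v_k$ with the $(k+1)$-st pair. By induction, none of the first $i$ pairs is flipped. Finally, the $i$-th pair shares $v_i$ with the block $\{0\}$, so that block is not flipped either. Thus $I=I^*$.

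So \eqref{eq:coeff} reads $\vol(ux_F)^2=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $\varepsilon$ so that $\rho$ is the sum of $r$ regular representations and $d-2r$ lines on which $\sigma$ acts by $\varepsilon$. Regard the forms \eqref{eq:forms} as having coefficients in $\ZZ[\alpha,\beta]$, and write $R$ for the face ring of $\Delta$ over $\ZZ[\alpha,\beta]$. For $1\le i\le r$, let $M_i$ be the matrix, in the monomial bases, of the map
\[
R_{d-i}^{\oplus(d+1)}\longrightarrow R_{d+1-i},\qquad (f_0,\dots,f_d)\longmapsto\sum_j\theta_jf_j .
\]
By Proposition~\ref{prop:aniso}, the pair $(\Theta,\theta_0)$ is Lefschetz in degree $i$ over $\KK$. By Lemma~\ref{lem:dual}, the matrix $M_i$ has full row rank over $\KK$. So it has a minor using all of its rows that is nonzero modulo two. The determinants in (F1) are also nonzero modulo two.

Let $P\in\ZZ[\alpha,\beta]$ be the product of these minors for $1\le i\le r$, these determinants for all facets, and all the indeterminates $\beta_{0,v}$. Then $P$ is nonzero in characteristic zero and in characteristic two. Since $\kk$ is infinite, we can give the indeterminates values in $\kk$ at which $P\ne0$. With these values, $\theta_1,\dots,\theta_d$ span a $\sigma$-stable l.s.o.p.\ $\Theta\cong\rho$. By Lemma~\ref{lem:dual}, the pair $(\Theta,\theta_0)$ is Lefschetz in all degrees $i\le r$.

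The substitution $x_{\pm v}\mapsto\beta_{0,v}^{-1}x_{\pm v}$ is an automorphism of $\kk[\Delta]$ that commutes with $\sigma$ and takes $\theta_0$ to $\ell_0$. The image of $\Theta$ under it is the required l.s.o.p.
\end{proof}

\begin{example}
Let $d=4$ and $r=i=2$. For a triangle $F=\{v_0,v_1,v_2\}$, we have $J=\{v_0\}$ and $I^*=(v_2;\,v_0,v_1;\,v_1,v_2)$. There are three blocks, so eight tuples share the monomial $a^{I^*}$. Flipping only the second pair gives
\[
x_Ix_J=x_{v_0}^2\,x_{v_1}x_{-v_1}\,x_{v_2}x_{-v_2},
\]
and flipping all three blocks gives $x_{v_0}x_{-v_0}x_{-v_1}^2x_{-v_2}^2$. Neither is a square. The second case shows why $J$ has to be nonempty.
\end{example}

\section{Refinements and questions}\label{sec:refine}

\subsection{The middle map in odd socle degree}

For $d=2m+1$, Corollary~\ref{cor:g} says nothing about the map $A_m\to A_{m+1}$, since the set $J$ would be empty. If we keep $\Theta$ stable but allow $\ell$ to be arbitrary, then $\ell$ can take over the role of $J$.

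\begin{proposition}
Let $d=2m+1$, and let $\kk$ be an infinite field of characteristic zero or two. Every cs homology $(d-1)$-sphere has a $\sigma$-stable l.s.o.p.\ and a linear form $\ell$ such that $\ell^{d-2k}\colon A_k\to A_{d-k}$ is bijective for all $k\le m$.
\end{proposition}

\begin{proof}
Take $r=m$ in \eqref{eq:forms}, but replace $\theta_0$ by $\ell=\sum_{v\in V}\beta_{0,v}x_v$, with an independent indeterminate for every vertex. The block $\{0\}$ can no longer be flipped, and the proof of Proposition~\ref{prop:aniso} remains valid. So $\ell$ is injective on $A_k$ for $k<m$.

Suppose that $w\in A_m$ and $\ell w^2=0$. For a face $F=\{v_0,\dots,v_m\}$, apply Lemma~\ref{lem:PR} with $J=\emptyset$, and consider the tuple
\[
I^*_0=v_0,\qquad (I^*_{2k-1},I^*_{2k})=(v_{k-1},v_k)\quad(1\le k\le m),\qquad I^*_d=v_m .
\]
Starting from the block $\{0\}$, the same induction shows that $I^*$ is the only tuple with $a^I=a^{I^*}$ for which $x_I$ is a square. Hence $\vol(wx_F)=0$ for all such $F$, and so $w=0$.

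Now let $u\in A_k$ satisfy $\ell^{d-2k}u=0$. Then $w=\ell^{m-k}u$ satisfies $\ell w^2=0$. So $w=0$, and therefore $u=0$. Since $\dim A_k=\dim A_{d-k}$, this proves the statement over the field of rational functions. Bijectivity is equivalent to the vanishing of $\kk[\Delta]/(\Theta,\ell^{d-2k})$ in degree $d-k$, so it passes to $\kk$ by the argument with minors used for Theorem~\ref{thm:main}(a).
\end{proof}

Together with Corollary~\ref{cor:g}, this shows that every cs homology sphere has a $\sigma$-stable Artinian reduction with the weak Lefschetz property.

\subsection{Questions}

For even $d$, let $r(d)$ be the least $r$ such that, in characteristic zero, every cs homology $(d-1)$-sphere has a $\sigma$-stable l.s.o.p.\ of regular rank at most $r$ that is Lefschetz with $\ell_0$ in degree $d/2$. Theorems~\ref{thm:main} and \ref{thm:counter} give
\[
\frac{d-20}{12}<r(d)\le\frac d2 .
\]

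\begin{question}[Threshold in characteristic zero]
Does $r(d)/d$ converge, and if so, what is the limit?
\end{question}

\begin{question}[The sharp bound]
Does \eqref{eq:stanley} hold for every cs homology sphere and every $i\le d/2$? By Theorem~\ref{thm:counter} with $r=0$, a proof cannot rely on Stanley's parameters being Lefschetz.
\end{question}

\end{document}
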